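\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Optimal parallel simulation of locally-balanced processes]{Optimal parallel simulation of locally-balanced Markov processes and random walk Metropolis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
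Random walk Metropolis and locally-balanced Markov jump processes use only evaluations of the target density. In dimension $d$, however, they take order $d$ consecutive steps to cover one unit of time of the Langevin diffusion. We show that these steps can be taken in parallel with almost no extra evaluations. Consider any target on $\R^d$ whose log-density has a Lipschitz gradient, any bounded non-decreasing balancing function, Gaussian proposals at the usual scale and any starting point. The first $n$ jumps can then be generated, with total variation error $\varepsilon$ on the whole trajectory, from $n$ evaluations arranged in $1+n/d$ rounds, up to powers of $\log(nd/\varepsilon)$. Hence $K$ processors give a speed-up of $\min(K,d)$, and we prove that this is optimal up to logarithms. A linear speed-up was previously known up to $K\approx\sqrt d$, under an additional assumption on the Hessian. As a consequence, a strongly log-concave target with condition number $\kappa$ can be sampled to high accuracy, without gradients, from $\widetilde O(\kappa d)$ evaluations in $\widetilde O(\kappa)$ rounds.
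\end{abstract}

\maketitle

\section{Introduction}

Locally-balanced Markov jump processes (LBMJPs) grew out of the informed proposals of \cite{Z20} and were given a general theory by Livingstone, Vasdekis and Zanella \cite{LVZ}. They offer a substitute for the Langevin diffusion that requires no gradients. With a Gaussian base kernel they converge to that diffusion as the jumps shrink, and with the balancing function $\min(1,t)$ they are the continuous-time form of the random walk Metropolis algorithm (RWM). The price of doing without gradients is that, in dimension $d$, order $d$ jumps are needed for each unit of diffusion time \cite{RGG,ALPW}. Each jump waits for an evaluation of the density at a point that depends on the jumps before it. When evaluations are expensive and many processors are available, the basic question is how much of this waiting is necessary.

Independent chains do not shorten the burn-in. Pre-fetching \cite{Br} and multiple-proposal schemes gain only a factor of order $\log K$ from $K$ processors on log-concave targets \cite{PZ1}. Pozza and Zanella \cite{PZ2} obtain a gain polynomial in $K$ with new samplers that move in random subspaces. The closest result to ours is due to Grazzi and Zanella \cite{GZ}. They simulate RWM by Picard iteration and prove a linear speed-up for $K$ up to order $\sqrt d$, assuming a Lipschitz gradient and a strong form of Lipschitz continuity for the Hessian. For $K$ of order $d$ they propose a biased variant, whose error they leave unanalysed. For parallel algorithms on discrete spaces see e.g.\ \cite{LY,Lee,ADH}.

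When gradients are available, Picard iteration gives log-concave samplers with polylogarithmically many rounds \cite{SL,ACV}, but these use polynomially many gradients per round. Sequential high-accuracy samplers now need about $d^{1/5}$ gradients \cite{CCLZ}, and $d^{o(1)}$ gradients suffice at condition number $2$ and constant accuracy \cite{OAI}. A gradient costs $d$ evaluations by finite differences, so none of these results brings the number of evaluations within logarithms of $d$.

In this article we prove that the speed-up is linear all the way to $K=d$, assuming only a Lipschitz gradient, and that it stops there. The obstacle at $\sqrt d$ is easy to describe. Scale space so that a jump has length about one. If two chains at distance $r$ share a proposal, they disagree about accepting it with probability of order $r/\sqrt d$. Their increments therefore differ by $r/\sqrt d$ in mean square, whereas Picard iteration over $d$ steps needs a bound of order $r^2/d$. We get around this in three steps.
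\begin{enumerate}
\item We simulate the embedded jump chain, which has no rejections, and add the holding times at the end.
\item We draw a linearised jump by \emph{rotating} within the span of a few Gaussian vectors, instead of choosing one of them. This is Lipschitz in the current state and costs only logarithmically many evaluations.
\item The linearisation changes the log-likelihood of a jump by order $d^{-1/2}$. These changes cancel like martingale increments, so one accept/reject decision corrects a block of almost $d$ jumps.
\end{enumerate}

Several ingredients are borrowed. The use of Picard iteration follows \cite{SL,ACV,GZ}. The jump chain of a Metropolis algorithm is classical (see e.g.\ \cite{DR}). Averaging out the randomness of a rejection sampler is in the spirit of \cite{CR}, and moving along combinations of Gaussian vectors recalls elliptical slice sampling \cite{MAM}. Our correction cancels normalising constants as in the exchange algorithm \cite{MGM}, and accepts whole blocks as in \cite{Lee,Auto}. To avoid assumptions on the Hessian we use the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}.

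In Section \ref{sec:def} we define the process and state the main theorem. In Section \ref{sec:jump} we construct the Lipschitz jump, and in Section \ref{sec:parallel} we give the algorithm and prove the theorem. Section \ref{sec:lower} contains the matching lower bound. In Section \ref{sec:disc} we discuss Monte Carlo sampling and the limits of the result. Three longer proofs are deferred to the appendices.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Two laws are \emph{$\varepsilon$-close} if their total variation distance is at most $\varepsilon$. The letters $c,C$ denote positive constants that depend only on the numbers $\bar g$ and $\varsigma$ introduced below, and may change from line to line.

We use three standard Gaussian estimates (see e.g.\ \cite{Led,Pis}). Let $Z\sim N(0,s^2I_d)$. If $f$ is $L$-Lipschitz, then $\operatorname{Var}f(Z)\le s^2L^2$ and $\E e^{t(f(Z)-\E f(Z))}\le e^{t^2s^2L^2/2}$ for all $t$. If $f$ is $C^1$ and integrable, then the Maurey--Pisier inequality states that
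\begin{equation}\label{eq:pisier}
\E e^{t(f(Z)-\E f(Z))}\le \E \exp\left(\pi^2t^2s^2|\nabla f(Z)|^2/8\right).
\end{equation}
Finally, a matrix with at most $d$ independent $N(0,I_d/d)$ columns has operator norm at most $3$ with probability at least $1-e^{-d/2}$.

\section{Definitions and main result}\label{sec:def}

\subsection{The process and its jump chain}

Let $\pi\propto e^{-U}$ be a probability density on $\R^d$ and let $\gamma(x,\cdot)=N(x,\sigma^2I_d)$. A \emph{balancing function} is a map $g:(0,\infty)\to(0,\infty)$ with $g(1)=1$ and $g(t)=tg(1/t)$. Following \cite{LVZ}, set
\[
\lambda(x):=\int g\left(\frac{\pi(y)}{\pi(x)}\right)\gamma(x,dy),\qquad
\Gamma_g(x,dy):=\frac1{\lambda(x)}\,g\left(\frac{\pi(y)}{\pi(x)}\right)\gamma(x,dy).
\]

\begin{definition}[Locally-balanced Markov jump process]
The \emph{jump chain} $(X_k)_{k\ge0}$ is the Markov chain with kernel $\Gamma_g$. Given this chain, the \emph{holding times} $\tau_k\sim\textup{Exp}(\lambda(X_{k-1}))$, $k\ge1$, are independent. The LBMJP stays at $X_{k-1}$ for time $\tau_k$ and then moves to $X_k$.
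\end{definition}

We make two assumptions.

\begin{assumption}\label{ass:g}
The balancing function $g$ is non-decreasing, and $\bar g:=\sup g<\infty$.
\end{assumption}

\begin{assumption}\label{ass:U}
The potential $U$ is differentiable, $\nabla U$ is $M$-Lipschitz, and $\sigma^2=\varsigma^2/(Md)$ for a constant $\varsigma>0$.
\end{assumption}

The \emph{associated Metropolis chain} proposes $y\sim\gamma(x,\cdot)$ and accepts it with probability $g(\pi(y)/\pi(x))/\bar g$. It has the same jump chain as the LBMJP.

\begin{remark}
The choice $g(t)=\min(1,t)$ gives RWM, and $g(t)=2t/(1+t)$ gives Barker's acceptance rule. The scale of $\sigma$ in Assumption \ref{ass:U} is the usual one \cite{RGG,ALPW,GZ}. We assume nothing about convexity, mixing or third derivatives.
\end{remark}

\subsection{The main theorem}

We count cost as in \cite{GZ,PZ2}. An algorithm proceeds in \emph{rounds}. In each round it submits a finite list of points, chosen using earlier answers and its own randomness, and receives the value of $U$ at each of them. It knows $g$, $\sigma$ and $M$, and has no other access to $U$.

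\begin{theorem}[Parallel simulation]\label{thm:main}
Let Assumptions \ref{ass:g} and \ref{ass:U} hold. Let $n\ge1$ and $\varepsilon\in(0,1)$, and set $\Lambda:=1+\log(nd/\varepsilon)$. There is an algorithm which, from any $X_0\in\R^d$, uses at most
\[
Cn\Lambda^5\ \text{ evaluations of $U$}\qquad\text{and}\qquad C\left(1+\frac nd\right)\Lambda^7\ \text{ rounds},
\]
and whose output is $\varepsilon$-close in law to $(X_k,\tau_k)_{k=1}^n$. The same holds for the first $n$ iterations of the associated Metropolis chain.
\end{theorem}

The proof is completed in Section \ref{sec:proof}. Splitting each round into batches of at most $K$ points gives the following.

\begin{corollary}[Linear speed-up]\label{cor:K}
With at most $K$ evaluations per round, $C\Lambda^7\big(1+n/\min(K,d)\big)$ rounds suffice.
\end{corollary}

\subsection{Basic properties}

We rescale space so that $\sigma^2=1/d$, and hence $M=\varsigma^2$. Write $\nu:=N(0,I_d/d)$ and $G(s):=g(e^s)/\bar g$, and define
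\[
R(y,z):=U(y+z)-U(y)-\nabla U(y)\cdot z,\qquad \varphi(y):=\int R(y,z)\,\nu(dz).
\]
The increment of the jump chain from $y$ has law
\[
\Gamma_y(dz)\propto G\big(-\nabla U(y)\cdot z-R(y,z)\big)\,\nu(dz).
\]
Replacing the remainder by a constant $b\in[-M,M]$ gives the \emph{linearised jump}
\[
Q_{y,b}(dz)\propto G\big(-\nabla U(y)\cdot z-b\big)\,\nu(dz).
\]

\begin{lemma}\label{lem:basic}
Let $\alpha:=e^{-M}/(4\bar g)$. The following hold.
\begin{enumerate}
\item[(i)] $G$ is non-decreasing with values in $(0,1]$. Both $\log G$ and $G$ are $1$-Lipschitz, and $G(-M)\ge4\alpha$.
\item[(ii)] $|R(y,z)|\le M|z|^2/2$ and $|\nabla_zR(y,z)|\le M|z|$. The map $z\mapsto R(y,z)-R(y',z)$ vanishes at $0$ and is $2M|y-y'|$-Lipschitz.
\item[(iii)] $|\varphi|\le M/2$, $|\nabla\varphi|\le M$, and $\nabla\varphi$ is $2M$-Lipschitz.
\item[(iv)] The normalising constants of $\Gamma_y$ and $Q_{y,b}$ are at least $\alpha$.
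\end{enumerate}
\end{lemma}

\begin{proof}
The function $g(t)$ is non-decreasing and $g(t)/t=g(1/t)$ is non-increasing. Thus $0\le\log G(s')-\log G(s)\le s'-s$ for $s\le s'$, and (i) follows since $G(0)=1/\bar g$. Parts (ii) and (iii) follow from
\[
\nabla_zR(y,z)=\nabla U(y+z)-\nabla U(y),\qquad \nabla\varphi(y)=\int\big(\nabla U(y+z)-\nabla U(y)\big)\nu(dz).
\]
For (iv), the event $\{\nabla U(y)\cdot z\le0,\ |z|^2\le2\}$ has $\nu$-probability at least $1/4$, by symmetry and Markov's inequality. On this event both arguments of $G$ are at least $-M$.
\end{proof}

\section{A Lipschitz construction of the linearised jump}\label{sec:jump}

Our goal here is to sample $Q_{y,b}$ in a way that is Lipschitz in $y$ and $b$, without computing $\nabla U(y)$ or even its length. Fix an integer $m\ge4$, let $\Sp$ be the unit sphere of $\R^m$, and put $\delta:=(1-\alpha)^m$.

\begin{definition}\label{def:p}
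Let $v\in\R^m$ and $b\in[-M,M]$. Draw a uniformly random orthonormal basis $e_1,\dots,e_m$ of $\R^m$, accept each $e_i$ independently with probability $G(v\cdot e_i-b)$, and return the first accepted vector. We write $p_{v,b}$ for the law of the output, given that some vector is accepted.
\end{definition}

The law of the basis is invariant under independent sign changes, and for any $e\in\Sp$
\begin{equation}\label{eq:sign}
\tfrac12G(v\cdot e-b)+\tfrac12G(-v\cdot e-b)\ge\tfrac12G(-M)\ge\alpha .
\end{equation}
The probability that no vector is accepted is therefore at most $\delta$, whatever the value of $v$.

\begin{lemma}\label{lem:frame}
Fix $y\in\R^d$ and $b,\hat b\in[-M,M]$. Let $\Xi$ be a $d\times m$ matrix with independent columns of law $\nu$, and let $\hat v\in\R^m$ be a function of $\Xi$. If $a$ has law $p_{\hat v,\hat b}$ given $\Xi$, then the total variation distance between the law of $\Xi a$ and $Q_{y,b}$ is at most
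\[
2\delta+m\,\E\big|\hat v+\Xi^{\mathsf T}\nabla U(y)\big|+m\,|\hat b-b| .
\]
\end{lemma}

\begin{proof}
At a cost of $\delta$ we may generate $a$ by the procedure of Definition \ref{def:p}, without conditioning on success. Next replace $(\hat v,\hat b)$ by $(-\Xi^{\mathsf T}\nabla U(y),b)$. Since $G$ is $1$-Lipschitz, the $m$ decisions can be coupled so that the probability of any change is at most the last two terms of the bound. Now $\Xi e_1,\dots,\Xi e_m$ are independent with law $\nu$, and $\Xi e_i$ is accepted with probability $G(-\nabla U(y)\cdot\Xi e_i-b)$. This is rejection sampling for $Q_{y,b}$, and it fails with probability at most $\delta$.
\end{proof}

The output of the procedure is discontinuous in $(v,b)$. Lemma \ref{lem:frame} involves only its law, however, and that law can be sampled by a continuous deformation of the sphere.

\begin{proposition}[Lipschitz transport]\label{prop:transport}
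There are maps $\Psi_{v,b}:\Sp\to\Sp$, not depending on $U$, with the following property. If $\omega$ is uniform on $\Sp$, then $\Psi_{v,b}(\omega)$ has law $p_{v,b}$, and
\[
\E\,|\Psi_{v,b}(\omega)-\Psi_{v',b'}(\omega)|^2\le Cm^2\big(|v-v'|^2+|b-b'|^2\big)
\]
for all $v,v'\in\R^m$ and $b,b'\in[-M,M]$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:transport}. The map slides $\omega$ along its meridian relative to the pole $v/|v|$.
\end{proof}

\section{Parallel simulation}\label{sec:parallel}

We generate the jump chain in blocks of $N$ jumps. The parameters are
\begin{equation}\label{eq:param}
\begin{gathered}
m=\lceil C_0\Lambda\rceil,\qquad A=C_1m^2,\qquad N=\min\left(n,\left\lfloor \frac{d}{C_2m^4}\right\rfloor\right),\\
I=\lceil 8Am\rceil+1,\qquad \eta=e^{-5Am}.
\end{gathered}
\end{equation}
Until Section \ref{sec:proof} we also assume that $d\ge C_3m^5$. Here $C_0,\dots,C_3$ are large constants depending only on $\bar g$ and $\varsigma$, chosen in this order. In particular $m\ge\max(4,\log d)$, $N\ge1$ and $d\ge10A^2m$. The constants $C$ in the error estimates below do not depend on $C_0,\dots,C_3$.

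\subsection{Picard iteration}

Let $x$ be the state at the start of a block. For $k=1,\dots,N$ draw independently a matrix $\Xi_k$ as in Lemma \ref{lem:frame}, a vector $\xi_k\sim\nu$ and a uniform point $\omega_k\in\Sp$. Let $\F_k$ be the $\sigma$-field generated by those with index at most $k$. Each $a=(a_1,\dots,a_N)\in\Sp^N$ determines a path
\[
y_k(a):=x+\sum_{j\le k}\Xi_ja_j,\qquad k=0,\dots,N.
\]
Writing $[\,\cdot\,]_M$ for truncation to $[-M,M]$, set
\[
v_k(y):=-\Xi_k^{\mathsf T}\nabla U(y),\qquad b_k(y):=[R(y,\xi_k)]_M .
\]
These quantities involve $m+1$ directional derivatives. Let $\hat v_k,\hat b_k$ be obtained by replacing each derivative $\nabla U(y)\cdot z$ with $(U(y+\eta z)-U(y))/\eta$. They can be computed from $m+3$ evaluations. Each replacement has error at most $M\eta|z|^2/2$, so
\begin{equation}\label{eq:fd}
\E\sup_y\big(|\hat v_k(y)-v_k(y)|^2+|\hat b_k(y)-b_k(y)|^2\big)\le Cm\eta^2 .
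\end{equation}

\begin{algorithm}
\caption{Proposal for a block of $N$ jumps}\label{alg:picard}
\begin{algorithmic}
\Require $x\in\R^d$
\State Draw $(\Xi_k,\xi_k,\omega_k)_{k\le N}$ and set $a^0\gets(\omega_1,\dots,\omega_N)$
\For{$i=0,\dots,I-1$}
\For{$k=1,\dots,N$, in a single round,}
\State $y\gets y_{k-1}(a^i)$
\State $a^{i+1}_k\gets\Psi_{\hat v_k(y),\hat b_k(y)}(\omega_k)$
\EndFor
\EndFor
\State \Return $(\xi_k,z_k)_{k\le N}$, where $z_k=\Xi_ka_k^I$
\end{algorithmic}
\end{algorithm}

The proposal is given in Algorithm \ref{alg:picard}. By induction, $a_k^i$ is $\F_k$-measurable for every $i$. We measure convergence in the weighted norm
\[
\|w\|^2:=\sum_{k=1}^Nk^{-2A}|w_k|^2 ,
\]
defined for sequences of vectors or of scalars.

The main difficulty is the dependence of $b_k(y)$ on $y$. The mean $\varphi(y)$ of $R(y,\xi_k)$ may have a gradient of order one, while a step-by-step argument would need order $d^{-1/2}$. The next lemma shows that $\varphi$ is nevertheless insensitive to $a$ along the paths $y(a)$ taken as a whole.

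\begin{lemma}\label{lem:curv}
There is an event $\Omega$ with $\Pb(\Omega^c)\le Ce^{-d/(2A)}$ on which, for all $a,a'\in\Sp^N$,
\begin{enumerate}
\item[(i)] $|y_k(a)-y_k(a')|^2\le9\sum_{j\le k}|a_j-a_j'|^2$ for every $k$;
\item[(ii)] $\big\|\big(\varphi(y_{k-1}(a))-\varphi(y_{k-1}(a'))\big)_{k\le N}\big\|^2\le (C/A)\,\|a-a'\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:curv}.
\end{proof}

\begin{proposition}[Convergence of the iteration]\label{prop:picard}
We have $\E\sum_{k\le N}|a_k^I-a_k^{I-1}|^2\le e^{-2Am}$.
\end{proposition}

\begin{proof}
Set $\Delta_i:=\E\|a^{i+1}-a^i\|^2$, so that $\Delta_0\le4N$. Fix $i\ge1$ and $k$. The points $y=y_{k-1}(a^i)$ and $y'=y_{k-1}(a^{i-1})$ are $\F_{k-1}$-measurable. Since $\Xi_k$ is independent of $\F_{k-1}$,
\[
\E\big[|v_k(y)-v_k(y')|^2\mid\F_{k-1}\big]=\frac md|\nabla U(y)-\nabla U(y')|^2\le\frac{mM^2}d|y-y'|^2 .
\]
Truncation is a contraction, so Lemma \ref{lem:basic}(ii) and the Gaussian variance bound give
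\[
\E\big[|b_k(y)-b_k(y')|^2\mid\F_{k-1}\big]\le|\varphi(y)-\varphi(y')|^2+\frac{4M^2}d|y-y'|^2 .
\]
The point $\omega_k$ is independent of $\F_{k-1}$, $\Xi_k$ and $\xi_k$. Proposition \ref{prop:transport} and \eqref{eq:fd} therefore show that $\E[|a_k^{i+1}-a_k^i|^2\mid\F_{k-1}]\le\min(4,V_k)$, where
\[
V_k:=Cm^2\left(\frac md|y-y'|^2+|\varphi(y)-\varphi(y')|^2+m\eta^2\right).
\]
The weights are decreasing, so on $\Omega$ we have $k^{-2A}|y-y'|^2\le9\|a^i-a^{i-1}\|^2$. Using both parts of Lemma \ref{lem:curv}, on $\Omega$
\[
\sum_kk^{-2A}V_k\le C\left(\frac{m^3N}d+\frac{m^2}A\right)\|a^i-a^{i-1}\|^2+CNm^3\eta^2 .
\]
The coefficient of $\|a^i-a^{i-1}\|^2$ is at most $C(1/C_2+1/C_1)\le1/2$. Off $\Omega$ we use the bound $4$. As $d\ge10A^2m$, we obtain
\[
\Delta_i\le\tfrac12\Delta_{i-1}+CNm^3\eta^2+4N\Pb(\Omega^c)\le\tfrac12\Delta_{i-1}+CNm^3e^{-5Am}.
\]
Since $2^{-(I-1)}\le e^{-5Am}$, it follows that $\Delta_{I-1}\le CNm^3e^{-5Am}$. Removing the weights costs a factor $N^{2A}\le e^{2Am}$, and $CNm^3\le e^{Am}$ for large $C_1$.
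\end{proof}

The \emph{linearised chain} starts at $y_0=x$. At step $k$ it draws $\xi_k\sim\nu$, then draws $z_k\sim Q_{y_{k-1},b_k}$ with $b_k=[R(y_{k-1},\xi_k)]_M$, and sets $y_k=y_{k-1}+z_k$. Because the Picard iterates are adapted, their convergence in mean square gives a comparison with this chain in total variation.

\begin{proposition}\label{prop:tv}
The output of Algorithm \ref{alg:picard} is $CN\delta$-close in law to the sequence $(\xi_k,z_k)_{k\le N}$ of the linearised chain.
\end{proposition}

\begin{proof}
Let $y=y_{k-1}(a^I)=x+\sum_{j<k}z_j$ and $y'=y_{k-1}(a^{I-1})$. Given $\F_{k-1}$, the vector $\xi_k$ has law $\nu$. Given also $\xi_k$, apply Lemma \ref{lem:frame} with $b=b_k(y)$, $\hat b=\hat b_k(y')$ and $\hat v=\hat v_k(y')$. By \eqref{eq:fd} and Lemma \ref{lem:basic}(ii), the conditional law of $(\xi_k,z_k)$ given $\F_{k-1}$ is $\epsilon_k$-close to one step of the linearised chain from $y$, where
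\[
\epsilon_k:=\min\big(1,\ 2\delta+Cm^{3/2}\eta+Cm|y-y'|\big).
\]
By Lemma \ref{lem:curv}(i) and Proposition \ref{prop:picard},
\[
\E\epsilon_k\le2\delta+Cm^{3/2}\eta+Cme^{-Am}+\Pb(\Omega^c)\le C\delta ,
\]
where we used $\delta\ge(3/4)^m$. Now consider the sequence that takes its first $k$ terms from the algorithm and then continues as the linearised chain. Its laws for $k-1$ and $k$ are $\E\epsilon_k$-close. Summing over $k$ proves the claim.
\end{proof}

\subsection{Correcting a whole block}\label{sec:correct}

Given a proposal $(\xi_k,z_k)_{k\le N}$, define $y_k$ and $b_k$ as for the linearised chain, and put
\[
\rho_k(z):=\frac{G\big(U(y_{k-1})-U(y_{k-1}+z)\big)}{G\big(-\nabla U(y_{k-1})\cdot z-b_k\big)} .
\]
Draw $z_k'\sim\Gamma_{y_{k-1}}$, independently for $k=1,\dots,N$. The path is already known, so these draws can be made in parallel. Accept the block with probability $\min(1,W/2)$, where
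\[
W:=\prod_{k=1}^NW_k,\qquad W_k:=\frac{\rho_k(z_k)}{\rho_k(z_k')} .
\]
Let $\mathbf P_x$ denote the law of the first $N$ increments of the jump chain from $x$.

\begin{proposition}[Block correction]\label{prop:correct}
Suppose that the proposal comes from the linearised chain. Then the measure $\mathbf A(B):=\Pb\big((z_k)_{k\le N}\in B\text{ and the block is accepted}\big)$ satisfies $\mathbf A\le\frac12\mathbf P_x$ and has total mass at least $\frac12-C\delta$.
\end{proposition}

\begin{proof}
Let $Z_k:=\int\rho_k\,dQ_{y_{k-1},b_k}$. Then $d\Gamma_{y_{k-1}}/dQ_{y_{k-1},b_k}=\rho_k/Z_k$, and so $\int\rho_k^{-1}d\Gamma_{y_{k-1}}=1/Z_k$. Integrating out $z_k'$, $z_k$ and $\xi_k$ for $k=N,\dots,1$ in turn shows that
\[
\E\big[W\,\mathbb I_B(z_1,\dots,z_N)\big]=\mathbf P_x(B).
\]
Hence $\mathbf A\le\frac12\mathbf P_x$, and the missing mass is $\E(W/2-1)_+\le2^{-m}\E W^m$.

To bound this moment, condition on $(\xi_j,z_j,z_j')_{j<k}$ and denote the conditional expectation by $\E_k$. Write $y=y_{k-1}$, $\bar R(z)=R(y,z)-\varphi(y)$ and $\zeta=\log W_k$. By the calculation above, $\E_ke^\zeta=1$. Since $\log G$ is $1$-Lipschitz, $|\log\rho_k(z)|\le|R(y,z)-b_k|$. Moreover $|b_k-\varphi(y)|\le|\bar R(\xi_k)|$, because $|\varphi(y)|\le M$. Thus
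\[
|\zeta|\le|\bar R(z_k)|+|\bar R(z_k')|+2|\bar R(\xi_k)| .
\]
By \eqref{eq:pisier} and Lemma \ref{lem:basic}(ii), for $d\ge2\pi^2M^2$,
\[
\int e^{2\sqrt d\,|\bar R|}\,d\nu\le2\int e^{\pi^2M^2|z|^2/2}\,\nu(dz)=2\left(1-\frac{\pi^2M^2}d\right)^{-d/2}\le C .
\]
By Lemma \ref{lem:basic}(iv), the conditional law of $(\xi_k,z_k,z_k')$ has density at most $\alpha^{-2}$ with respect to $\nu^{\otimes3}$. Therefore $\E_ke^{\sqrt d|\zeta|}\le C$. Finally,
\[
e^{m\zeta}\le1+m(e^\zeta-1)+\tfrac12m^2\zeta^2e^{m|\zeta|},
\]
and $m\le\sqrt d/2$, so $\E_kW_k^m\le1+Cm^2/d$. It follows that $\E W^m\le\exp(CNm^2/d)\le C$. As $2^{-m}\le\delta$, the proof is complete.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A \emph{trial} at $y$ draws $z\sim\nu$ and succeeds with probability $G(U(y)-U(y+z))$. Its overall success probability is $\lambda(y)/\bar g\ge\alpha$, and a successful trial has law $\Gamma_y$. Thus $m$ trials, made in one round, give a draw from $\Gamma_y$ except with probability $\delta$.

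\emph{The jump chain.} If $d<C_3m^5$, generate the jumps one at a time in this way. This takes $n\le C_3m^5n/d$ rounds and $O(nm)$ evaluations, with error at most $n\delta$.

Suppose now that $d\ge C_3m^5$. An \emph{attempt} consists of Algorithm \ref{alg:picard} followed by the correction of Section \ref{sec:correct}. In the correction we draw each $z_k'$ from $m$ trials, and we replace directional derivatives by finite differences with step $\eta$. This takes one further round. Under the law considered in Proposition \ref{prop:correct}, the finite differences change $\log W$ by at most $CN\eta$ in expectation, and the acceptance probability is $1$-Lipschitz in $\log W$. By Propositions \ref{prop:tv} and \ref{prop:correct}, the outcome of an attempt is therefore $CN\delta$-close to that of an ideal attempt, which returns a draw from $\mathbf P_x$ with probability $1/2$ and otherwise rejects. This holds uniformly in $x$.

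Run $m$ independent attempts side by side and keep the accepted one with the smallest index. If none is accepted, return an arbitrary block. The result is $(CNm\delta+2^{-m})$-close to $\mathbf P_x$. Concatenating $\lceil n/N\rceil\le2n/N$ blocks gives $(X_k)_{k\le n}$ with error at most $Cnm\delta$. The number of rounds is $\lceil n/N\rceil(I+1)=O\big((1+nm^4/d)m^3\big)$, and the number of evaluations is $O(nm^2I)=O(nm^5)$.

\emph{The holding times.} In one last round, make $m$ fresh trials at each of $X_0,\dots,X_{n-1}$, and let $J_k$ be the index of the first success at $X_{k-1}$. Up to an error $n\delta$, the $J_k$ are conditionally independent geometric variables with parameters $\lambda(X_{k-1})/\bar g$. Repeating each $X_{k-1}$ exactly $J_k$ times, and then appending $X_n$, gives at least $n$ iterations of the associated Metropolis chain. A sum of $J_k$ independent $\textup{Exp}(\bar g)$ variables has law $\textup{Exp}(\lambda(X_{k-1}))$, which gives $\tau_k$.

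The total error is at most $Cnme^{-\alpha m}$, and this is at most $\varepsilon$ when $C_0$ is large.
\end{proof}

\section{Optimality}\label{sec:lower}

Neither cost in Theorem \ref{thm:main} can be reduced by more than logarithmic factors. In particular, using polynomially many more than $d$ processors does not help.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $g(t)=\min(1,t)$ and $\varsigma=1$. There are absolute constants $c,C>0$ for which the following holds. Let $d\ge C$, $K\le d^{10}$ and $Cd\log d\le n\le d^2/(C\log d)$. Suppose that an algorithm uses at most $\mathcal R$ rounds of at most $K$ evaluations each. Suppose also that, for every target satisfying Assumption \ref{ass:U} and every starting point, its output is $\frac1{10}$-close in law to the first $n$ iterations of RWM. Then
\[
\mathcal R\ge\frac{cn}{\min(K,d)} .
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:lower}.
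\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Use in Monte Carlo simulation}\label{sec:MC}

Theorem \ref{thm:main} controls the whole trajectory. Any statistic of the output, such as an ergodic average, is therefore $\varepsilon$-close in law to the same statistic of the sequential process. Mixing bounds carry over in the same way, whether or not the target is log-concave.

As an example we use the following results of Andrieu, Lee, Power and Wang \cite{ALPW}. Let Assumption \ref{ass:U} hold with $\varsigma=1$, let $U$ be $\mu$-strongly convex with minimiser $x^\star$, and put $\kappa=M/\mu$. Then the RWM kernel $P$ has two properties.
\begin{enumerate}
\item[(M1)] $\operatorname{Var}_\pi(Pf)\le(1-c/(\kappa d))^2\operatorname{Var}_\pi(f)$ for all $f\in L^2(\pi)$.
\item[(M2)] Started from $N(x^\star,M^{-1}I_d)$, the chain is $\varepsilon$-close to $\pi$ after $C\kappa d\,(1+\log(\kappa d/\varepsilon))$ iterations.
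\end{enumerate}
Combining (M2) with Theorem \ref{thm:main} gives the following.

\begin{corollary}[Gradient-free parallel sampling]\label{cor:sampling}
In this setting, suppose that $x^\star$ and $\kappa$ are known, and let $\Lambda'=1+\log(\kappa d/\varepsilon)$. A sample that is $\varepsilon$-close in law to $\pi$ can be drawn with $C\kappa d\,\Lambda'^{\,6}$ evaluations of $U$ in $C\kappa\,\Lambda'^{\,8}$ rounds.
\end{corollary}

The corresponding result in \cite{GZ} needs $\widetilde O(\kappa\sqrt d)$ rounds. The first part of Appendix \ref{app:lower}, applied to a single sample, shows that $cd$ evaluations are necessary already for $\kappa=2$ and $\varepsilon=1/10$. For bounded $\kappa$ and constant accuracy, gradient-free sampling with $K$ processors thus takes $1+d/K$ rounds, up to logarithms.

\subsection{Limitations and extensions}

Unlike the algorithm of \cite{GZ}, ours is not exact, although its cost depends on the error only through $\log(1/\varepsilon)$. We count evaluations and rounds, and not the arithmetic between rounds. That arithmetic consists of prefix sums, matrix--vector products, elementary operations with $g$, and one function of three real variables that does not depend on $U$ (the map $T$ in Appendix \ref{app:transport}). The finite differences require accurate evaluations. We have not optimised the powers of $\Lambda$, and we make no claim about performance in moderate dimension.

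Our proof does not cover unbounded balancing functions, for which Definition \ref{def:p} is not available. Nor does it cover non-smooth potentials, for which the remainder $R$ need not concentrate. Both cases are open.

\begin{thebibliography}{99}

\bibitem{Auto} N. Anari et al. Parallel sampling via autospeculation. arXiv preprint, 2025.

\bibitem{ACV} N. Anari, S. Chewi and T.-D. Vuong. Fast parallel sampling under isoperimetry. \emph{Conference on Learning Theory}, 2024.

\bibitem{ADH} N. Anari, A. Das and A. Haqi. Parallel sampling from the Ising $p$-spin model. arXiv:2607.12348, 2026.

\bibitem{ALPW} C. Andrieu, A. Lee, S. Power and A. Q. Wang. Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. \emph{Ann. Appl. Probab.} 34, 2024.

\bibitem{Br} A. E. Brockwell. Parallel Markov chain Monte Carlo simulation by pre-fetching. \emph{J. Comput. Graph. Statist.} 15, 2006.

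\bibitem{CDHS} Y. Carmon, J. C. Duchi, O. Hinder and A. Sidford. Lower bounds for finding stationary points I. \emph{Math. Program.} 184, 2020.

\bibitem{CR} G. Casella and C. P. Robert. Rao-Blackwellisation of sampling schemes. \emph{Biometrika} 83, 1996.

\bibitem{CCLZ} F. Chen, S. Chewi, J. Lu and M. S. Zhang. High-accuracy simulation of Picard HMC, part I: Gaussian cloud correction. arXiv:2609.38710, 2026.

\bibitem{Query} S. Chewi, J. de Dios Pont, J. Li, C. Lu and S. Narayanan. Query lower bounds for log-concave sampling. \emph{J. ACM} 71, 2024.

\bibitem{DR} R. Douc and C. P. Robert. A vanilla Rao--Blackwellization of Metropolis--Hastings algorithms. \emph{Ann. Statist.} 39, 2011.

\bibitem{GZ} S. Grazzi and G. Zanella. Parallel computations for Metropolis Markov chains with Picard maps. arXiv:2506.09762, 2025.

\bibitem{Led} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

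\bibitem{Lee} H. Lee. Parallelising Glauber dynamics. arXiv:2307.07131, 2023.

\bibitem{LY} H. Liu and Y. Yin. Parallelize single-site dynamics up to Dobrushin criterion. arXiv:2111.04044, 2021.

\bibitem{LVZ} S. Livingstone, G. Vasdekis and G. Zanella. Foundations of locally-balanced Markov processes. arXiv preprint, April 2025.

\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 1988.

\bibitem{MAM} I. Murray, R. P. Adams and D. J. C. MacKay. Elliptical slice sampling. \emph{Artificial Intelligence and Statistics}, 2010.

\bibitem{MGM} I. Murray, Z. Ghahramani and D. J. C. MacKay. MCMC for doubly-intractable distributions. \emph{Uncertainty in Artificial Intelligence}, 2006.

\bibitem{OAI} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, \texttt{github.com/openai/math}, 2026.

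\bibitem{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Mathematics} 1206, Springer, 1986.

\bibitem{PZ1} F. Pozza and G. Zanella. On the fundamental limitations of multiproposal Markov chain Monte Carlo algorithms. arXiv preprint, 2024.

\bibitem{PZ2} F. Pozza and G. Zanella. Zeroth-order parallel sampling. arXiv:2601.19722, 2026.

\bibitem{RGG} G. O. Roberts, A. Gelman and W. R. Gilks. Weak convergence and optimal scaling of random walk Metropolis algorithms. \emph{Ann. Appl. Probab.} 7, 1997.

\bibitem{SL} R. Shen and Y. T. Lee. The randomized midpoint method for log-concave sampling. \emph{Advances in Neural Information Processing Systems}, 2019.

\bibitem{Z20} G. Zanella. Informed proposals for local MCMC in discrete spaces. \emph{J. Amer. Statist. Assoc.} 115, 2020.

\bibitem{ZHTS} H. Zhou, A. Han, A. Takeda and M. Sugiyama. The adaptive complexity of finding a stationary point. \emph{Conference on Learning Theory}, 2025.

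\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:transport}}\label{app:transport}

\begin{proof}
Write $v=ru$ with $r\ge0$ and $u\in\Sp$. A point of $\Sp\setminus\{\pm u\}$ has the form $\sin\theta\,u+\cos\theta\,w$, with latitude $\theta\in(-\pi/2,\pi/2)$ and a unit vector $w\perp u$. Under the uniform law, $\theta$ is independent of $w$ and has density $f(\theta)\propto\cos^{m-2}\theta$. Let $F$ be its distribution function.

\emph{The density of $p_{v,b}$.} With respect to the uniform law, $p_{v,b}$ has density
\[
h(\theta)=\frac1ZG(r\sin\theta-b)B(\theta),\qquad
B(\theta):=\sum_{j=1}^m\E\Big[\prod_{i<j}\big(1-G(r\,u\cdot e_i-b)\big)\ \Big|\ e_j=a\Big].
\]
Here $a$ is any point of latitude $\theta$, and $Z\in[\alpha,1]$ is the probability that some vector is accepted. Given $e_j$, the law of the other basis vectors is still invariant under sign changes. By \eqref{eq:sign} we have $1\le B\le1/\alpha$. For the same reason, $B$ is Lipschitz in each of $r$ and $b$ with constant at most $\sum_{j\ge2}(j-1)(1-\alpha)^{j-2}=\alpha^{-2}$. Together with Lemma \ref{lem:basic}(i), this shows that $h$ is positive and continuous, and that:
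\begin{enumerate}
\item[(H1)] $\log h(\theta)$ is $C$-Lipschitz in $(r,b)$, and $h\equiv1$ when $r=0$;
\item[(H2)] $h(\theta')\le h(\theta)/\alpha$ for $\theta'\le\theta$, and $\alpha\le h(\theta)\le\alpha^{-2}$ for $\theta\ge0$.
\end{enumerate}

Let $H$ be the distribution function of the density $hf$, and put $T=T_{r,b}:=H^{-1}\circ F$. Define
\[
\Psi_{v,b}(\sin\theta\,u+\cos\theta\,w):=\sin T(\theta)\,u+\cos T(\theta)\,w ,
\]
and let $\Psi_{v,b}$ fix $\pm u$. This map sends the uniform law to $p_{v,b}$, and it is the identity when $v=0$.

\emph{Dependence on $r$ and $b$.} The density $f$ increases on $(-\pi/2,0]$ and decreases on $[0,\pi/2)$. By (H2) we have $H(\theta)\le Ch(\theta)f(\theta)$ for $\theta\le0$, and $1-H(\theta)\le Ch(\theta)f(\theta)$ for $\theta\ge0$. Hence
\begin{equation}\label{eq:cheeger}
\min(H,1-H)\le Chf .
\end{equation}
By (H1), the derivatives of $H$ in $r$ and $b$ are at most $C\min(H,1-H)$ in absolute value. Differentiating $H(T(\theta))=F(\theta)$ and using \eqref{eq:cheeger} gives
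\begin{equation}\label{eq:Tlip}
|T_{r,b}(\theta)-T_{r',b'}(\theta)|\le C\big(|r-r'|+|b-b'|\big),\qquad\text{and so}\qquad |T(\theta)-\theta|\le Cr .
\end{equation}

\emph{Dependence on the latitude.} We claim that
\begin{equation}\label{eq:Tprime}
|T'(\theta)-1|\le \frac{Cmr}{\cos\theta}.
\end{equation}
Write $\vartheta=T(\theta)$, so that $T'(\theta)=f(\theta)/(h(\vartheta)f(\vartheta))$. We have
\[
\min(F,1-F)(\theta)\ge\int_{|\theta|}^{\pi/2}f(t)\sin t\,dt=\frac{f(\theta)\cos\theta}{m-1}.
\]
Since $H(\vartheta)=F(\theta)$, \eqref{eq:cheeger} now gives $T'(\theta)\le Cm/\cos\theta$. This proves \eqref{eq:Tprime} for $r\ge1$.

For $r\le1$, (H1) shows that $h$, $H/F$ and $(1-H)/(1-F)$ all take values in $[e^{-Cr},e^{Cr}]$. The function $\iota:=f\circ F^{-1}$ is positive and concave on $(0,1)$, because $f$ is log-concave. Thus $\iota(s)/\iota(t)\le\max\big(s/t,(1-s)/(1-t)\big)$ for all $s,t\in(0,1)$. Apply this to $H(\vartheta)$ and $F(\vartheta)$, in both orders. We find that $f(\theta)/f(\vartheta)\in[e^{-Cr},e^{Cr}]$, so $|T'(\theta)-1|\le Cr$, and \eqref{eq:Tprime} follows.

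\emph{Dependence on the pole.} Fix $r$, $b$ and $\omega=\sin\theta\,u+\cos\theta\,w$. Let $u$ move with velocity $\dot u=\beta w+q$, where $q\perp u,w$. Differentiating the expression for $\omega$ and the relation $u\cdot w=0$ gives $\dot\theta=\beta$ and $\dot w=-\beta u-\tan\theta\,q$. Therefore
\[
\frac d{dt}\Psi_{ru,b}(\omega)=\beta\,(T'(\theta)-1)(\cos\vartheta\,u-\sin\vartheta\,w)+\frac{\sin(\vartheta-\theta)}{\cos\theta}\,q .
\]
By \eqref{eq:Tlip} and \eqref{eq:Tprime}, this vector has length at most $Cmr|\dot u|/\cos\theta$.

\emph{Conclusion.} Move at constant speed along the segment from $(v,b)$ to $(v',b')$, for $t\in[0,1]$. Almost surely $\omega$ lies outside the span of $v$ and $v'$, so it is never a pole. By \eqref{eq:Tlip}, $\Psi_{v,b}(\omega)$ is continuous at $v=0$. Both $|\dot r|$ and $r|\dot u|$ are at most $|v-v'|$. Writing $\theta_t$ for the latitude of $\omega$ at time $t$, we get
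\[
|\Psi_{v,b}(\omega)-\Psi_{v',b'}(\omega)|\le Cm\big(|v-v'|+|b-b'|\big)\int_0^1\frac{dt}{\cos\theta_t}.
\]
Each $\theta_t$ has density $f$, so $\E\cos^{-2}\theta_t=(m-2)/(m-3)\le2$. Jensen's inequality gives the result.
\end{proof}

\section{Proof of Lemma \ref{lem:curv}}\label{app:curv}

We begin with an estimate for a single Gaussian random walk. Let $P_tf(y):=\E f(y+\sqrt t\,Z)$ with $Z\sim\nu$.

\begin{lemma}\label{lem:LZ}
Let $(Y_k)$ be a random walk from $x$ with steps of law $\nu$, and let $f_k:\R^d\to\R$ be deterministic $L_k$-Lipschitz functions. For every $s>0$, with probability at least $1-4e^{-s}-Ne^{-d/2}$,
\[
\Big|\sum_{k=1}^N(P_1f_k-f_k)(Y_{k-1})\Big|\le2\Big(\frac sd\sum_{k=1}^NL_k^2\Big)^{1/2}+3\sum_{k=1}^N\frac{L_k}{\sqrt k}.
\]
\end{lemma}

\begin{proof}
Embed the walk in a Brownian motion $(Y_t)_{t\ge0}$ with covariance $tI_d/d$. Let $E_k:=\E[f_k(Y_{k-1})\mid Y_{k-1/2}]$, and split the $k$th term as
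\[
\big[P_1f_k(Y_{k-1})-P_{1/2}f_k(Y_{k-1/2})\big]+\big[P_{1/2}f_k(Y_{k-1/2})-E_k\big]+\big[E_k-f_k(Y_{k-1})\big].
\]
Given $(Y_t)_{t\le k-1}$, the first bracket is a centred $L_k$-Lipschitz function of a $N(0,I_d/(2d))$ vector. These brackets are thus martingale differences, conditionally sub-Gaussian with variance proxy $L_k^2/(2d)$.

Given $(Y_t)_{t\ge k-1/2}$, the vector $Y_{k-1}-x$ has law
\[
N\big(\varrho_k(Y_{k-1/2}-x),\ \varrho_kI_d/(2d)\big),\qquad \varrho_k:=\frac{k-1}{k-1/2}.
\]
The third brackets are therefore martingale differences in reversed time, with the same variance proxy. Each of these two sums exceeds $(s\sum_kL_k^2/d)^{1/2}$ in absolute value with probability at most $2e^{-s}$.

The middle bracket compares the means of $f_k$ under two Gaussian laws. Since $1-\sqrt{\varrho_k}\le1-\varrho_k\le1/k$, it is at most $L_k(|Y_{k-1/2}-x|+1)/k$ in absolute value. For each $k$ we have $|Y_{k-1/2}-x|\le2\sqrt k$ with probability at least $1-e^{-d/2}$, which gives the last term of the bound.
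\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:curv}]
Let $\Omega_1$ be the event that the $d\times Nm$ matrix $(\Xi_1,\dots,\Xi_N)$ has operator norm at most $3$. Since $Nm\le d$, it has probability at least $1-e^{-d/2}$, and it implies (i).

For (ii), let $\mathcal T$ be the set of triples $(a,w,\beta)$ such that $a\in\Sp^N$, $w\in(\R^m)^N$ and $\beta\in\R^N$, with $|w|=|\beta|=1$ and $w_j\perp a_j$ for all $j$. Define
\[
D_k(w):=\sum_{j<k}(j/k)^A\,\Xi_jw_j,\qquad S(a,w,\beta):=\sum_{k=1}^N\beta_k\,\nabla\varphi(y_{k-1}(a))\cdot D_k(w).
\]
On $\Omega_1$ we have $|D_k(w)|^2\le9\sum_{j<k}(j/k)^{2A}|w_j|^2$. As $\sum_{k>j}k^{-2A-1}\le j^{-2A}/(2A)$, it follows that
\begin{equation}\label{eq:hardy}
\max_k|D_k(w)|\le3|w|,\qquad\sum_k\frac{|D_k(w)|^2}k\le\frac{9|w|^2}{2A}.
\end{equation}

Fix a deterministic triple in $\mathcal T$. The path $(y_k(a))$ is a random walk with steps of law $\nu$. Since $w_j\perp a_j$, this walk is independent of $(\Xi_jw_j)_j$, and hence of $(D_k(w))_k$. Condition on the latter and set $f_k(y):=\beta_k\nabla U(y)\cdot D_k(w)$. This function is Lipschitz with $L_k=M|\beta_k||D_k(w)|$, and
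\[
S(a,w,\beta)=\sum_k(P_1f_k-f_k)(y_{k-1}(a)).
\]
On $\Omega_1$, \eqref{eq:hardy} and the Cauchy--Schwarz inequality give $\sum_kL_k^2\le9M^2$ and $\sum_kL_k/\sqrt k\le3M/\sqrt{2A}$. Apply Lemma \ref{lem:LZ} with $s=d/A$, and then intersect with $\Omega_1$. This yields
\begin{equation}\label{eq:fixed}
\Pb\big(\Omega_1\cap\{|S(a,w,\beta)|>13M/\sqrt A\}\big)\le4e^{-d/A}+Ne^{-d/2}\le5e^{-d/A}.
\end{equation}

The set $\mathcal T$ lies in a ball of radius $2\sqrt N$ in dimension at most $3Nm$. It therefore contains a $(1/d)$-net of size at most
\[
(1+4d\sqrt N)^{3Nm}\le e^{CNm^2}\le e^{d/(2A)},
\]
provided $C_2$ is large in terms of $C_1$. Let $\Omega$ be the event that $\Omega_1$ holds and $|S|\le13M/\sqrt A$ at all points of the net. By \eqref{eq:fixed}, $\Pb(\Omega^c)\le Ce^{-d/(2A)}$. By Lemma \ref{lem:basic}(iii), part (i) and \eqref{eq:hardy}, $S$ is $C\sqrt N$-Lipschitz on $\mathcal T$ when $\Omega_1$ holds. Since $\sqrt N/d\le1/\sqrt A$, on $\Omega$ we have
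\begin{equation}\label{eq:sup}
\sup_{\mathcal T}|S|\le C/\sqrt A .
\end{equation}

Finally, join $a$ to $a'$ by a path $a(t)$, $t\in[0,1]$, in which each component follows a shortest great circle at constant speed. Then $\dot a_j\perp a_j(t)$ and $\|\dot a\|\le\frac\pi2\|a-a'\|$. With $w_j=j^{-A}\dot a_j$ we have $|w|=\|\dot a\|$ and
\[
k^{-A}\frac d{dt}\varphi\big(y_{k-1}(a(t))\big)=\nabla\varphi\big(y_{k-1}(a(t))\big)\cdot D_k(w).
\]
Taking the supremum over $\beta$ in \eqref{eq:sup} shows that the vector with these entries has Euclidean norm at most $C\|\dot a\|/\sqrt A$. Integrating over $t$ proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

\begin{proof}
We show separately that $K\mathcal R\ge cn$ and that $\mathcal R\ge cn/d$.

\emph{The number of evaluations.} We use a random quadratic potential, as is usual in query lower bounds (see e.g.\ \cite{Query}). Let $\sqrt d\,B$ be a standard Gaussian vector in the space of symmetric $d\times d$ matrices with the Frobenius inner product. Set $H=I_d+B/6$ and $U(x)=x^{\mathsf T}Hx/2$. With probability tending to one as $d\to\infty$, we have $\|B\|_{\rm op}\le2$ and
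\[
\tr(BH^{-1})=\tr B-\tfrac16\tr(B^2H^{-1})\le\tr B-\tfrac18\|B\|_F^2\le-\frac d{20}.
\]
For such $B$ the target has $M=4/3$, $\kappa=2$ and $x^\star=0$.

Start RWM from $N(0,M^{-1}I_d)$, independently of $B$. Let $T=\lfloor n/(2d)\rfloor\le d$. Take $T$ states $x_1,\dots,x_T$ from the second half of the trajectory, spaced $d$ iterations apart, and put $S=\sum_tx_tx_t^{\mathsf T}$. By (M2), their joint law is $\frac1{100}$-close to that of a stationary chain. In stationarity, and given $B$ as above, each $x_t^{\mathsf T}Bx_t$ has mean at most $-d/20$ and variance at most $Cd$. Applying (M1) to the entries of $xx^{\mathsf T}$ gives
\[
\E(x_s\cdot x_t)^2\le\|H^{-1}\|_F^2+Cd^2e^{-c|s-t|},\qquad\text{so}\qquad\E\|S\|_F^2\le C(T^2d+Td^2)\le CTd^2 .
\]
Thus, with probability at least $3/4$, we have $\langle B,S\rangle\le-Td/30$ and $\|S\|_F^2\le CTd^2$. Let $\hat S$ be the same statistic of the output of the algorithm. With probability at least $1/2$, over $B$ and all other randomness, $\hat S\neq0$ and $\langle B,\hat S\rangle^2\ge cT\|\hat S\|_F^2$.

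On the other hand, an evaluation at $x$ reveals only the linear measurement $\langle B,xx^{\mathsf T}\rangle$. Regard $\langle B,\hat S\rangle$ as one further measurement, and orthonormalise the measured directions in the order in which they are chosen. Each direction is a function of earlier answers and independent randomness, so the coordinate of $B$ along it is conditionally $N(0,1/d)$. The projection of $B$ onto their span therefore has mean square norm at most $(K\mathcal R+1)/d$. This span contains $\hat S$, so $(K\mathcal R+1)/d\ge cT/2$. Hence $K\mathcal R\ge cn$.

\emph{The number of rounds.} We show that a trajectory of RWM contains an approximately stationary point of $U$, and that such a point is hard to find. We use the construction of Carmon, Duchi, Hinder and Sidford \cite{CDHS}, whose extension to parallel queries is studied in \cite{ZHTS}. For orthonormal $u_1,\dots,u_T\in\R^d$, where $T$ is now a new parameter, they define
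\[
f(x)=\sum_{i=1}^Tf_i(x)+\frac{|x|^2}{10},\qquad t_i(x):=\frac{u_i\cdot x}{\sqrt{1+|x|^2/(230^2T)}} .
\]
Here $f_1$ is a fixed bounded function of $t_1$. For $i\ge2$, $f_i$ is a fixed bounded function of $(t_{i-1},t_i)$ that vanishes when $|t_{i-1}|\le1/2$. They prove that $\nabla f$ is $C_*$-Lipschitz for an absolute constant $C_*$, that $f(0)-\inf f\le12T$, and that $|\nabla f(x)|>1/2$ whenever $|t_T(x)|<1/2$.

Let $\ell=10C_*\sqrt d$ and $U(x)=\ell^2f(x/\ell)/C_*$, so that $M=1$ and $\sigma^2=1/d$. Call $x$ \emph{terminal} if $|t_T(x/\ell)|\ge1/2$. At any other point $|\nabla U(x)|>5\sqrt d$. There, writing $\zeta=U(x)-U(x+z)$ with $z\sim\nu$, one iteration of RWM decreases $U$ on average by
\[
\E\big[\zeta\min(1,e^\zeta)\big]\ge\E\zeta_+-\frac1e\ge\frac5{\sqrt{2\pi}}-\frac12-\frac1e\ge1 .
\]
By optional stopping, the chain started at $0$ reaches a terminal point after at most $U(0)-\inf U\le1200C_*Td$ iterations on average. Take $T=\lfloor n/(4800C_*d)\rfloor$. Then the first $n$ iterations contain a terminal point with probability at least $3/4$.

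Now let $u_1,\dots,u_T$ be uniformly random, and suppose that $\mathcal R<T$. Consider a modified run in which round $j$ is answered with the terms $f_i$, $i>j$, omitted, and regard the output as the list of points of round $\mathcal R+1$. The points of round $j$ depend only on $u_1,\dots,u_{j-1}$ and the randomness of the algorithm. Given these, each $u_i$ with $i\ge j$ is uniform on the unit sphere of a subspace of dimension at least $d/2$. For each point $x$ of round $j$, concentration on the sphere gives
\[
\Pb\big(|t_i(x/\ell)|\ge1/2\big)\le2e^{-cd/T}.
\]
There are at most $T^2(K+n+1)$ such events. Since $K\le d^{10}$ and $n\le d^2/(C\log d)$ with $C$ large, with probability at least $9/10$ none of them occurs. In that case all omitted terms vanish, so the modified run is the true run, and its output contains no terminal point. This contradicts $\frac1{10}$-closeness to RWM. Hence $\mathcal R\ge T\ge cn/d$.
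\end{proof}

\end{document}
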